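# Small mad families from bounding and splitting: non(𝓜) = ω₁ implies 𝔞 = ω₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that if $\mathfrak b=\mathfrak s(\mathfrak{pr})=\omega_1$, where $\mathfrak s(\mathfrak{pr})$ is the splitting number for infinite partitions, then there is an $\omega$-mad family of size $\omega_1$. This contains the recent solution of Roitman's problem and shows that $\mathrm{non}(\mathcal M)=\omega_1$ implies $\mathfrak a=\omega_1$. We also prove that $\mathrm{non}(\mathcal M)=\omega_1$ is equivalent to the existence of a maximal cofinitary group of size $\omega_1$. Finally, $\mathfrak b=\mathfrak s=\omega_1<\mathfrak a$ cannot be forced over a model of CH by a ccc forcing, or by a countable support iteration of proper posets of size $\omega_1$ of length at most $\omega_2$.

## 1. Introduction

Mad families are infinite, and $\mathfrak a$ is their least size. See [Bl] for the other standard cardinal characteristics. A mad family $\mathcal A$ is *$\omega$-mad* if, whenever none of $X_0,X_1,\dots$ is almost covered by finitely many members of $\mathcal A$, some $A\in\mathcal A$ has infinite intersection with every $X_n$.

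Aurichi and Zdomskyy [AZ] study these families through the Mathias forcing of the filter $\mathcal F(\mathcal A)$ generated by the cofinite sets and the complements of members of $\mathcal A$. Two problems lie behind their work. When do $\omega$-mad families exist? And how gently can mad families be destroyed, that is, which characteristics can stay at $\omega_1$ while $\mathfrak a$ increases?

### Previous results

We have $\mathfrak b\le\mathfrak a$, and Shelah [Sh1] proved the consistency of $\mathfrak b=\omega_1<\mathfrak a=\mathfrak s$. Brendle and Raghavan [BR] asked whether $\mathfrak b=\mathfrak s=\omega_1$ implies $\mathfrak a=\omega_1$. Since $\mathfrak b,\mathfrak s\le\mathfrak d,\mathrm{non}(\mathcal M)$, this problem has two natural special cases.

The case $\mathfrak d=\omega_1$ is Roitman's problem. It was recently solved by Pelayo-Gómez [PG], who also obtained an $\omega$-mad family of size $\omega_1$. The case $\mathrm{non}(\mathcal M)=\omega_1$ has, to my knowledge, remained open. The guessing principle $\diamondsuit(\mathfrak b)$ implies $\mathfrak a=\omega_1$ [MHD]. Each of $\mathfrak b=\mathfrak c$, $\mathfrak a<\mathrm{cov}(\mathcal M)$ and $\diamondsuit(\mathfrak b)$ yields an $\omega$-mad family; see [Ku, HG, BGHR].

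### New results

The *partition splitting number* $\mathfrak s(\mathfrak{pr})$ is the least size of a family $\mathcal S\subseteq\omega^\omega$ such that for every infinite $X\subseteq\omega$, some $s\in\mathcal S$ takes every value infinitely often on $X$. With $2^\omega$ in place of $\omega^\omega$ this is the definition of $\mathfrak s$. It is known, and easy to see, that
$$\mathfrak s\le\mathfrak s(\mathfrak{pr})\le\min\{\mathfrak d,\mathrm{non}(\mathcal M),\mathrm{non}(\mathcal N)\};$$
see [Ra]. As far as I know, no model of $\mathfrak s<\mathfrak s(\mathfrak{pr})$ has been found.

**Theorem A.** *If $\mathfrak b=\mathfrak s(\mathfrak{pr})=\omega_1$, then there is an $\omega$-mad family of size $\omega_1$, so $\mathfrak a=\omega_1$. In particular this holds under each of*
$$\mathrm{non}(\mathcal M)=\omega_1,\qquad \mathfrak b=\mathrm{non}(\mathcal N)=\omega_1,\qquad \mathfrak d=\omega_1 .$$

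The hypothesis $\mathfrak b=\omega_1$ is necessary, and by [Sh1] it is not sufficient. The analogue at $\omega_2$ fails in Shelah's model of $\mathfrak d=\omega_2<\mathfrak a$ [Sh2].

A group of permutations of $\omega$ is *cofinitary* if each non-identity element has finitely many fixed points. Let $\mathfrak a_g$ be the least size of a maximal cofinitary group. Let $\mathfrak a_p$ and $\mathfrak a_e$ be the least sizes of maximal eventually different families of permutations and of functions. All three are at least $\mathrm{non}(\mathcal M)$ [BSZ, Bl], and $\mathfrak a_g=\omega_1$ was known to follow from a parametrized diamond principle [KZ].

**Theorem B.** *The statements $\mathrm{non}(\mathcal M)=\omega_1$, $\mathfrak a_g=\omega_1$, $\mathfrak a_p=\omega_1$ and $\mathfrak a_e=\omega_1$ are equivalent.*

Thus $\mathfrak c\le\omega_2$ implies $\mathfrak a\le\mathrm{non}(\mathcal M)=\mathfrak a_g=\mathfrak a_p=\mathfrak a_e$.

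The third theorem replaces $\mathfrak s(\mathfrak{pr})$ by $\mathfrak s$ under weak hypotheses. Functions from $\omega_1$ to $\omega_1$ are ordered by domination modulo countable sets.

**Theorem C.** *Assume $\mathfrak b=\mathfrak s=\omega_1$ and one of the following:*

1. *$\omega_1^{\omega_1}$ has no dominating subfamily of size $\mathfrak c$;*
2. *there is an inner model $N$ of ZFC + CH with $\omega_1^N=\omega_1$ such that $\omega_1^{\omega_1}\cap N$ is unbounded.*

*Then $\mathfrak s(\mathfrak{pr})=\mathfrak a=\omega_1$. Condition 2 holds in every extension of a model of CH by a ccc forcing, or by a countable support iteration of length at most $\omega_2$ of proper posets of size at most $\omega_1$.*

I do not settle the Brendle–Raghavan problem in full, nor the existence of $\omega$-mad families in ZFC. A counterexample to the former must satisfy $\mathfrak s<\mathfrak s(\mathfrak{pr})$ and violate both conditions of Theorem C.

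### Method

Under $\mathfrak d=\omega_1$, a guess about an unknown set can be correct almost everywhere, so it survives being thinned out to leave room for later sets. This is essential in [PG]. Our guesses are correct only infinitely often and cannot be thinned in that way. Instead we use $\omega_1$ notions of smallness, living on almost disjoint sets of scales. The key point, Lemma 3.2, is that any infinite set can be cut down, by one of only $\omega_1$ sets, to be large for one notion and small for all earlier ones.

As in [PG], our recursions treat the sets built before and after a threshold stage differently. The use of splitting partitions as guesses is suggested by Raghavan's work on the density zero ideal [Ra]. Separating scales by almost disjoint sets is familiar from [GS].

## 2. Block-surjective families

"Almost all" means all but finitely many. The letters $\varphi,\psi$ denote increasing functions in $\omega^\omega$ lying above the identity. For a partition $P$ of $\omega$ into finite intervals, $\mu_P(k)$ is the left endpoint of the interval containing $k$. An interval $[p,p')$ is *$\varphi$-long* if $\varphi(p)<p'$. An interval containing a $\varphi$-long interval is $\varphi$-long.

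**Lemma 2.1.** *If $\mathfrak b=\omega_1$, there are interval partitions $R_\eta$ $(\eta<\omega_1)$ such that:*

*(a) for $\eta<\eta'$, almost every interval of $R_\eta$ lies in an interval of $R_{\eta'}$;*

*(b) for every $\varphi$ and all sufficiently large $\eta$, infinitely many intervals of $R_\eta$ are $\varphi$-long.*

*Proof.* Let $\{f_\eta:\eta<\omega_1\}$ be an unbounded family of increasing functions. Recursively choose the sets of left endpoints to decrease modulo finite sets, and to be so sparse that $f_\eta(p)\le p'$ for all $[p,p')\in R_\eta$. This gives (a).

Suppose $R_\eta$ has only finitely many $\varphi$-long intervals. For large $j$, take consecutive endpoints $p\le j<p'<p''$. Then $f_\eta(j)\le f_\eta(p')\le p''\le\varphi(\varphi(j))$. By unboundedness this cannot happen for every $\eta$. Now (b) follows from (a). ∎

The following is an infinite-valued version of the block-splitting families of [KW].

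**Definition.** A family $\mathcal W\subseteq\omega^\omega$ is *block-surjective* if for every $\varphi$ there is $w\in\mathcal W$ such that, for every $v\in\omega$, there are infinitely many $p$ with $w$ constantly equal to $v$ on $[p,\varphi(p)]$.

For fixed $\varphi$ the suitable $w$ form a comeager set. So every nonmeager family is block-surjective.

**Lemma 2.2.** *If $\mathfrak b=\mathfrak s(\mathfrak{pr})=\omega_1$, there is a block-surjective family of size $\omega_1$.*

*Proof.* Let $\mathcal S$ witness $\mathfrak s(\mathfrak{pr})=\omega_1$, and take all functions $s\circ\mu_{R_\eta}$ with $s\in\mathcal S$ and $\eta<\omega_1$. Given $\varphi$, choose $\eta$ such that $R_\eta$ has infinitely many $\varphi$-long intervals. Then choose $s$ taking every value infinitely often on their left endpoints. ∎

We discard the eventually constant members of a block-surjective family $\mathcal W$. Each remaining $w$ partitions $\omega$ into the maximal intervals on which it is constant. Let $\mathcal P$ be the set of these partitions. A sequence of finite sets *tends to infinity* if each integer belongs to only finitely many of its terms.

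**Lemma 2.3.** *Let $\mathcal W$ be block-surjective.*

*(a) For every $\varphi$, some $P\in\mathcal P$ has infinitely many $\varphi$-long intervals.*

*(b) Suppose that for each $j\in\omega$ the sequence of finite sets $(t^j_n)_n$ tends to infinity. Then there is $w\in\mathcal W$ such that, for all $j$ and $v$, there are infinitely many $n$ with $w$ constantly equal to $v$ on $t^j_n$.*

*Proof.* Part (a) is immediate. For (b), apply the definition to a $\varphi$ such that, for each $j\le p$, the interval $[p,\varphi(p)]$ contains some $t^j_n$ with $n\ge p$. ∎

## 3. Small and large sets

Fix a block-surjective family $\mathcal W$ of size $\omega_1$. Define positive integers recursively by
$$h_l=1+\sum_{i<l}m_i,\qquad m_l=l\,h_l+1,\qquad q_l=\prod_{i<l}H_i,\qquad H_l=m_lq_l .$$
We identify $H_l$ with $\{0,\dots,H_l-1\}$. Let $(\sigma_v)_{v\in\omega}$ list the eventually zero elements of $\prod_lH_l$.

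Fix pairwise almost disjoint infinite sets $a_e\subseteq\omega$ for $e<\omega_1$. Enumerate $\mathcal W\times\mathcal P$ as $((w_e,P_e):e<\omega_1)$. Write $\mu_e=\mu_{P_e}$, and for $l\in a_e$ define a colouring $c^e_l:\omega\to H_l$ by
$$c^e_l(k)=\sigma_{w_e(k)}(l).$$

**Definition.** Let $Z\subseteq\omega$ and $e<\omega_1$.

- $Z$ is *$e$-full* if for every $L$ there are infinitely many $I\in P_e$ such that $k\mapsto(c^e_l(k))_{l\in a_e\cap L}$ maps $Z\cap I$ onto $\prod_{l\in a_e\cap L}H_l$.
- $Z$ is *$e$-small* if for almost all $l\in a_e$, the inequality $|c^e_l[Z\cap I]|\le h_l$ holds for almost all $I\in P_e$.
- $Z$ is *$e$-large* if there is $r\in\prod_lH_l$ such that for every $l\in a_e$, infinitely many $I\in P_e$ satisfy
$$\bigl|\,c^e_l\bigl[\{k\in Z\cap I: c^e_i(k)=r(i)\text{ for all }i\in a_e\cap l\}\bigr]\bigr|\ge m_l .\tag{1}$$

Subsets of $e$-small sets are $e$-small.

**Lemma 3.1.** *Every infinite $X$ is $e$-full for some $e$.*

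*Proof.* By Lemma 2.3(b), some $w\in\mathcal W$ takes every value infinitely often on $X$. Choose $\varphi$ so that $w$ takes all values below $p$ on $X\cap[p,\varphi(p)]$. Choose $P\in\mathcal P$ with infinitely many $\varphi$-long intervals, and take $e$ with $(w_e,P_e)=(w,P)$. ∎

The choice of $(w,P)$ in this proof does not depend on the enumeration. We may therefore arrange that $\omega$ is $0$-full.

**Lemma 3.2.** *For each $e<\omega_1$ there is a family $\mathcal T_e$ of at most $\omega_1$ sets, each $e'$-small for all $e'<e$, with the following property. If $X$ is $e$-full, then $X\cap T$ is $e$-large for some $T\in\mathcal T_e$.*

*Proof.* Since $e$ is countable, there are pairwise disjoint sets $b_{e'}$ $(e'\le e)$ such that $b_e=a_e$ and each $b_{e'}$ is a cofinite subset of $a_{e'}$. For $l\in b_{e'}$ put $d_l=c^{e'}_l$ and $\nu_l=\mu_{e'}$. For all other $l$, let $d_l$ be constantly $0$ and let $\nu_l$ be the identity. Thus $d_l:\omega\to H_l$, and $\nu_l(k)\to\infty$ as $k\to\infty$.

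Let $(\tau_v)_{v\in\omega}$ list the sequences $\tau$ such that $\tau(l)\subseteq H_l$ and $|\tau(l)|\le h_l$ for all $l$, and $\tau(l)=\emptyset$ for almost all $l$. Let $\mathcal T_e$ consist of the sets
$$T(w,P)=\{k: d_l(k)\in\tau_{w(\nu_l(k))}(l)\text{ for all }l<\mu_P(k)\text{ with }l\notin a_e\},$$
where $(w,P)\in\mathcal W\times\mathcal P$.

Let $e'<e$ and $l\in b_{e'}$. For almost all $I\in P_{e'}$ we have $\mu_P>l$ on $I$, and then
$$c^{e'}_l[T(w,P)\cap I]\subseteq\tau_{w(\min I)}(l).$$
So $T(w,P)$ is $e'$-small.

Now let $X$ be $e$-full.

*Step 1: finite configurations.* For each $L$, choose $I_L\in P_e$ with $\min I_L\ge L$ and a set $t_L\subseteq X\cap I_L$ that $(d_l)_{l\in a_e\cap L}$ maps bijectively onto $\prod_{l\in a_e\cap L}H_l$. By successively choosing a most frequent value, find $r_L\in\prod_{l<L}H_l$ such that for every $l\le L$ the set
$$t_{L,l}=\{k\in t_L:d_i(k)=r_L(i)\text{ for all }i<l\}$$
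has at least $|t_L|/q_l$ elements.

Let $l\in a_e\cap L$. Every fibre of $d_l$ on $t_L$ has size $|t_L|/H_l$. Hence $d_l$ takes at least $H_l/q_l=m_l$ values on $t_{L,l}$. Choose $F_{L,l}\subseteq t_{L,l}$ of size $m_l$ on which $d_l$ is injective, and put $F_L=\bigcup_{l\in a_e\cap L}F_{L,l}$.

For $i\in L\setminus a_e$, put $S_L(i)=d_i[F_L]$. On each $F_{L,l}$ with $l>i$, the function $d_i$ is constantly $r_L(i)$. The case $l=i$ does not occur. Therefore
$$|S_L(i)|\le1+\sum_{l<i}m_l=h_i .$$

*Step 2: a limit.* By compactness there is an infinite $\Lambda\subseteq\omega$ along which each $r_L(i)$ has an eventual value $r(i)$, and each $S_L(i)$ with $i\notin a_e$ has an eventual value $S(i)$.

*Step 3: guessing the limit.* For fixed $p$, the sequence of finite sets $\{\nu_i(k):k\in F_L,\ i<p\}$, indexed by $L\in\Lambda$, tends to infinity. Let $w\in\mathcal W$ be given by Lemma 2.3(b) for these countably many sequences.

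Some $\tau_v$ agrees with $S$ on $p\setminus a_e$. So for each $p$ we can choose $L=L(p)\ge p$ in $\Lambda$ such that $r_L\restriction p=r\restriction p$ and
$$\tau_{w(\nu_i(k))}(i)=S(i)=S_L(i)\qquad(k\in F_L,\ i\in p\setminus a_e).\tag{2}$$
Choose $\varphi$ with $I_{L(p)}\subseteq[p,\varphi(p)]$ for all $p$. Choose $P\in\mathcal P$ with infinitely many $\varphi$-long intervals, and let $T=T(w,P)$.

Let $[p,p')\in P$ be $\varphi$-long. Then $\mu_P=p$ on $F_{L(p)}$, so (2) gives $F_{L(p)}\subseteq T$. For every $l\in a_e\cap p$, the set $F_{L(p),l}$ shows that (1) holds for $Z=X\cap T$ and $I=I_{L(p)}$. There are infinitely many such $p$, so $r$ witnesses that $X\cap T$ is $e$-large. ∎

In the next lemma it is important that the pair $(w,P)$ in (b) does not depend on $\vec D$.

**Lemma 3.3.** *Fix $e<\omega_1$ and a sequence $\vec C=(C_i)_{i\in\omega}$ of subsets of $\omega$. To each $(w,P)\in\mathcal W\times\mathcal P$ and each sequence $\vec D=(D_i)_{i\in\omega}$ of $e$-small sets one can assign a set $B=B(e,\vec C,\vec D,w,P)$ so that:*

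*(a) $B$ is $e$-small and has finite intersection with every $C_i$ and every $D_i$.*

*(b) If $Z$ is $e$-large and has finite intersection with every $C_i$, then there is $(w,P)$ such that $Z\cap B(e,\vec C,\vec D,w,P)$ is infinite for every $\vec D$.*

*Proof.* By smallness, we can choose $l_j\in a_e$ and $p_0<p_1<\cdots$ such that $j\le l_j<p_j$ and
$$|c^e_{l_j}[D_i\cap I]|\le h_{l_j}\qquad(i<j,\ I\in P_e,\ \min I\ge p_j).\tag{3}$$
Let $j(p)$ be the largest $j$ with $p_j\le p$, or $0$ if there is none. Put $k$ into $B$ if and only if, for $j=j(\mu_P(k))$,
$$k\notin\bigcup_{i<j}(C_i\cup D_i)\qquad\text{and}\qquad c^e_i(k)=\sigma_{w(\mu_e(k))}(i)\ \text{ for all }i\in a_e\cap j .$$

Since $j(\mu_P(k))\to\infty$, the intersections in (a) are finite. For the same reason, each $c^e_l$ is constant on $B\cap I$ for almost all $I\in P_e$. This proves (a).

For (b), let $r$ witness that $Z$ is $e$-large. Apply Lemma 2.3(b) to the left endpoints of the intervals in (1). We get $w\in\mathcal W$ such that for each $l\in a_e$, infinitely many $I\in P_e$ satisfy both (1) and
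$$\sigma_{w(\min I)}\restriction l=r\restriction l.\tag{4}$$
Choose $\varphi$ such that, for each $l\in a_e\cap p$, the interval $[p,\varphi(p)]$ contains such an $I$ with $Z\cap I\cap C_i=\emptyset$ for all $i<p$. Choose $P\in\mathcal P$ with infinitely many $\varphi$-long intervals. These choices do not involve $\vec D$.

Now fix $\vec D$, and let $[p,p')\in P$ be $\varphi$-long with $p\ge p_0$. Put $j=j(p)$ and $l=l_j$, so that $j\le l<p$. Take the interval $I\subseteq[p,\varphi(p)]$ chosen for $l$.

By (1), the points of $Z\cap I$ whose colours agree with $r$ on $a_e\cap l$ have more than $l\,h_l$ different $c^e_l$-colours. By (3), the sets $D_i\cap I$ with $i<j$ have at most $j\,h_l$ such colours in total. So one of these points $k$ lies in no $D_i$ with $i<j$. It also lies in no $C_i$ with $i<j$, and (4) gives $k\in B$. Thus $Z\cap B$ meets infinitely many intervals of $P$. ∎

## 4. Proof of Theorem A

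By Lemma 2.2, it suffices to prove the following.

**Theorem 4.1.** *Let $\mathcal W$ be a block-surjective family of size $\omega_1$. There is an $\omega$-mad family of size $\omega_1$ that remains maximal in every forcing extension in which $\mathcal W$ remains block-surjective.*

*Proof.* List the pairs $(e,T)$ with $T\in\mathcal T_e$ as $((e_\xi,T_\xi):\xi<\omega_1)$. Assign to each $\alpha<\omega_1$ a triple $(\xi,w,P)\in\omega_1\times\mathcal W\times\mathcal P$ with $\xi\le\alpha$, in such a way that every triple is used. Call $e_\xi$ the *level* of $\alpha$.

**Construction.** We define sets $A_\alpha$, possibly finite, by recursion. At the start of stage $\alpha$, fix an enumeration $\vec C^\alpha$ of $\{A_\beta:\beta<\alpha\}\cup\{\emptyset\}$ in type $\omega$, allowing repetitions.

Let $(\xi,w,P)$ be assigned to $\alpha$, and put $e=e_\xi$. Let $\vec D^\alpha$ enumerate the $e$-small members of the countable family
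$$\{A_\beta:\beta<\alpha\}\cup\{T_\eta:\eta\le\alpha\}\cup\{\emptyset\}.$$
Define
$$A_\alpha=T_\xi\cap B(e,\vec C^\xi,\vec D^\alpha,w,P).$$
By Lemmas 3.2 and 3.3, $A_\alpha$ is $e'$-small for every $e'\le e$.

**Almost disjointness.** Keep this notation, and let $\beta<\alpha$ have level $e'$. There are three cases.

- If $\beta<\xi$, then $A_\beta$ occurs in $\vec C^\xi$.
- If $e'\ge e$, then $A_\beta$ is $e$-small, so it occurs in $\vec D^\alpha$.
- If $\beta\ge\xi$ and $e'<e$, then $T_\xi$ is $e'$-small, so it occurs in $\vec D^\beta$. Also $A_\alpha\subseteq T_\xi$.

In each case Lemma 3.3(a) shows that $A_\alpha\cap A_\beta$ is finite.

**Maximality.** Suppose an infinite $X$ has finite intersection with every $A_\alpha$. By Lemmas 3.1 and 3.2, there is $\xi$ such that $Z=X\cap T_\xi$ is $e_\xi$-large. Apply Lemma 3.3(b) to $Z$ and $\vec C^\xi$ to obtain $(w,P)$. If $\alpha$ is assigned $(\xi,w,P)$, then $X\cap A_\alpha$ is infinite, a contradiction.

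**The family is infinite.** Every $A_\alpha$ is $0$-small. Given $n$ of these sets, choose $l\in a_0$ with $l\ge n$ at which all their smallness bounds hold. On almost every $I\in P_0$, their union has at most $nh_l<H_l$ colours under $c^0_l$. Since $\omega$ is $0$-full, the union is not cofinite. Hence the infinite sets among the $A_\alpha$ form a mad family $\mathcal A$, necessarily of size $\omega_1$.

**Preservation.** Suppose $\mathcal W$ remains block-surjective in an extension. Keep all the ground-model objects, including the numbers $l_j,p_j$ used at each stage. The definitions of the sets $T$ and $B$, and the inequalities (3), are absolute. The arguments concerning $X$ and $Z$ in Lemmas 3.1–3.3 use only these and Lemma 2.3. So the proof of maximality applies in the extension.

**Obtaining an $\omega$-mad family.** Consider the following property of a forcing notion.

$(\ast)$ For every name $\dot\varphi$ there is $\psi$ such that every condition has, for almost all $p$, an extension forcing $\dot\varphi(p)\le\psi(p)$.

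If $(\ast)$ holds and $w$ witnesses block-surjectivity for $\psi$, then by density $w$ is forced to witness it for $\dot\varphi$. Cohen forcing satisfies $(\ast)$: for each of the first $p$ conditions choose an extension deciding $\dot\varphi(p)$, and let $\psi(p)$ bound these values. Thus $\mathcal A$ is Cohen-indestructible.

By [Ku, Theorem 4] (see also [AZ, §1]), for every Cohen-indestructible mad family $\mathcal A$ there is a set $Y$ such that
$$\{A\cap Y:A\in\mathcal A,\ |A\cap Y|=\omega\}$$
is an $\omega$-mad family on $Y$. This restriction has size $\omega_1$ and stays maximal whenever $\mathcal A$ does. Transfer it to $\omega$ by a bijection. ∎

Every $\omega^\omega$-bounding forcing preserves block-surjectivity, so the family survives all such forcings. Under CH we may take $\mathcal W=\omega^\omega$. The family then also survives every forcing that keeps the ground-model reals nonmeager.

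Aurichi and Zdomskyy asked whether it is consistent that $\omega$-mad families exist and all have Hurewicz filters. This holds in the Laver model [Zd]. Under our hypothesis it fails strongly.

**Corollary 4.2.** *If $\mathfrak b=\mathfrak s(\mathfrak{pr})=\omega_1$, there is an $\omega$-mad family $\mathcal A$ such that no proper Hurewicz filter extends $\mathcal F(\mathcal A)$.*

*Proof.* Take $\mathcal A$ from Theorem 4.1. Mathias forcing with a filter $\mathcal F\supseteq\mathcal F(\mathcal A)$ destroys $\mathcal A$, so it suffices to verify $(\ast)$ when $\mathcal F$ is Hurewicz.

Fix $\dot\varphi$. For a stem $s$ and $p\in\omega$, consider the finite sets $t$ above $s$ such that some condition with stem $s\cup t$ decides $\dot\varphi(p)$. The open sets $\{F:t\subseteq F\}$ cover $\mathcal F$. For each $s$, the Hurewicz property selects finitely many such $t$ for each $p$, so that every $F\in\mathcal F$ contains a selected $t$ for almost all $p$. Let $\psi(p)$ bound the corresponding decided values for all $s\subseteq p$. ∎

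## 5. Proof of Theorem B

This section is independent of Sections 2–4. We identify functions with their graphs.

**Theorem 5.1.** *If $\mathrm{non}(\mathcal M)=\omega_1$, there is a cofinitary group $G$ of size at most $\omega_1$ such that every infinite partial injection from $\omega$ to $\omega$ has infinite intersection with some $g\in G$.*

Such a $G$ is a maximal eventually different family of permutations, and hence a maximal cofinitary group. Every function in $\omega^\omega$ is injective or constant on some infinite set. So $G$ together with the constant functions is a maximal eventually different family of functions. With the known lower bounds, this gives Theorem B.

*Proof.* Let $\mathbb V$ be a vector space of countably infinite dimension over $\mathbb F_2$. For an injection $v:\omega^2\to\mathbb V\setminus\{0\}$ and $X\subseteq\omega^2$, let $\|X\|_v$ be the least number of sets with linearly independent $v$-image needed to cover $X$, or $\infty$. This norm is monotone and subadditive, and $\|X\|_v\le|X|$.

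If $v[t]$ consists of the nonzero vectors of a $d$-dimensional subspace, then $\|t\|_v\ge(2^d-1)/d$. For fixed $d$ and infinite $X$, the injections $v$ for which $X$ contains such a $t$ form a dense open subset of the perfect Polish space of all injections. Using $\mathrm{non}(\mathcal M)=\omega_1$, we can therefore fix:

- injections $v_\delta$ $(\delta<\omega_1)$, with norms $\|\cdot\|_\delta$, such that each infinite $X\subseteq\omega^2$ has finite subsets of arbitrarily large $\delta$-norm for some $\delta$;
- a family $\mathcal C$ of $\omega_1$ sequences of finite subsets of $\omega^2$ such that every such sequence agrees with some $c\in\mathcal C$ at infinitely many multiples of $3$.

Assign to each $\alpha<\omega_1$ a pair $(\delta,c)\in\omega_1\times\mathcal C$ with $\delta\le\alpha$, using every pair. Put
$$k_n=2n(n+1),\qquad N(n)=k_n+n+2(n+1)^2\,2^{k_n^2}.$$

We build a continuous increasing chain of countable cofinitary groups $G_\alpha$, with $G_0$ trivial, such that
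$$\|g\|_\gamma<\infty\qquad(\gamma<\alpha,\ g\in G_\alpha\setminus G_\gamma).\tag{5}$$
Once $G_\alpha$ is defined, fix an enumeration $(g^\alpha_i)_{i\in\omega}$ of it with $g^\alpha_0=\mathrm{id}$. Unions at limit stages preserve all requirements. The successor step is a quantitative form of the usual extension argument for cofinitary groups; compare [Zh].

**The new generator.** Let $(\delta,c)$ be assigned to $\alpha$, and write $\alpha+1=\{\gamma_i:i\in\omega\}$. Choose finite sets $\{\mathrm{id}\}=K_0\subseteq K_1\subseteq\cdots$, closed under inverses, with union $G_\alpha$. By (5), we can let them grow so slowly that:

- $|K_n|\le n+1$;
- at most $n$ points are fixed by some non-identity member of $K_n$;
- $K_n\cap G_\delta\subseteq\{g^\delta_0,\dots,g^\delta_n\}$;
- $\sum_{g\in K_n\setminus G_\delta}\|g\|_\delta\le n$.

We construct a permutation $f=\{(a_n,b_n):n\in\omega\}$ one pair at a time. At step $n$, let $E_n=\{a_i,b_i:i<n\}$. Let $Z_n$ be the set of all $y$ satisfying at least one of the following:

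(Z1) $y\in K_nE_n$.

(Z2) A non-identity member of $K_n$ fixes $y$.

(Z3) For some $i\le n$, the map $v_{\gamma_i}$ sends some pair with a coordinate in $K_ny$ into the span of $v_{\gamma_i}[(K_nE_n)^2]$.

We have $|K_nE_n|\le k_n$, so each span in (Z3) has at most $2^{k_n^2}$ elements. Hence $|Z_n|\le N(n)$.

We choose $(a_n,b_n)$ so that one coordinate, called $y_n$, and the other, called $z_n$, satisfy
$$y_n\notin Z_n\cup K_nz_n.\tag{6}$$

Call $n$ *active* if $3\mid n$ and $c(n)$ is a partial injection with domain in $[n,\infty)$, disjoint from $g^\delta_0,\dots,g^\delta_n$, and of $\delta$-norm greater than $N(n)+3n$.

- If $n$ is active, then $c(n)\setminus\bigcup K_n$ has more than $N(n)+2n$ elements. Choose $(a_n,b_n)$ in it with $a_n\notin E_n$ and $b_n\notin Z_n$. Then (6) holds with $y_n=b_n$.
- If $n\equiv2\pmod3$, let $b_n$ be the least number not yet in the range, and choose $a_n=y_n$ satisfying (6).
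- Otherwise, let $a_n$ be the least number not yet in the domain, and choose $b_n=y_n$ satisfying (6).

The result is a permutation $f$ that meets $c(n)$ for every active $n$. Let $G_{\alpha+1}=\langle G_\alpha,f\rangle$.

**Evaluating words.** Consider a reduced word
$$W=g_mx^{\varepsilon_m}g_{m-1}\cdots g_1x^{\varepsilon_1}g_0\qquad(m\ge1,\ g_i\in G_\alpha,\ \varepsilon_i=\pm1).$$
Here *reduced* means that $g_i\ne\mathrm{id}$ whenever $0<i<m$ and $\varepsilon_{i+1}=-\varepsilon_i$. The evaluation of $W(f)$ at $u$ follows the path
$$u_1=g_0u,\qquad u_i'=f^{\varepsilon_i}u_i,\qquad u_{i+1}=g_iu_i',\qquad W(f)u=g_mu_m'.$$
Call $u_i'$ and $u_{i+1}$, for $1\le i<m$, the *inner points*. Let $n(u)$ be the largest index of a pair of $f$ used on the path. The function $u\mapsto n(u)$ is finite-to-one, since $g_0u\in E_{n(u)+1}$.

*Claim.* If $n=n(u)$ and all $g_i$ lie in $K_n$, then $y_n$ is not an inner point. Consequently $y_n\in\{u_1,u_m'\}$.

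Indeed, all the points $u_i,u_i'$ lie in $E_n\cup\{y_n,z_n\}$. Suppose one of $u_i',u_{i+1}$ equals $y_n$. By (6) and (Z1), both do. By (Z2), $g_i=\mathrm{id}$. Among the pairs of index at most $n$, the point $y_n$ occurs only as one coordinate of the $n$th pair. So the path crosses this pair and immediately crosses back. This gives $\varepsilon_{i+1}=-\varepsilon_i$, contradicting reducedness.

**$G_{\alpha+1}$ is cofinitary.** A nontrivial element of the free product $G_\alpha*\langle x\rangle$ is conjugate either to a nontrivial element of $G_\alpha$, or to a word $W$ as above whose concatenation $WW$ is reduced. Only the second case needs attention.

If $u$ is a fixed point of $W(f)$, the path of $WW$ at $u$ repeats the path of $W$. Both $u_1$ and $u_m'$ are then inner points of the longer path. By the Claim, this is impossible when $n(u)$ is large. So $W(f)$ has finitely many fixed points.

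**Condition (5) persists.** Fix $W$ and $\gamma=\gamma_i\le\alpha$, and let $n\ge i$ be so large that $K_n$ contains all coefficients of $W$. By the Claim, at most two points $u$ have $n(u)=n$, and for each of them the pair $(u,W(f)u)$ has a coordinate in $K_ny_n$. The pairs $(u',W(f)u')$ with $n(u')<n$ lie in $(K_nE_n)^2$.

By (6) and (Z3), the $v_\gamma$-image of each new pair is outside the span of the images of all earlier pairs. Hence $W(f)$ is the union of a finite set and two sets with linearly independent $v_\gamma$-images. So $\|W(f)\|_\gamma<\infty$.

**Maximality.** Let $G=\bigcup_{\alpha<\omega_1}G_\alpha$. Suppose an infinite partial injection $X$ has finite intersection with every $g\in G$. Choose $\delta$ such that $X$ has finite subsets of arbitrarily large $\delta$-norm. This remains true after finitely many points are removed from $X$.

For each $n$ we can therefore choose a finite $t_n\subseteq X$ with domain in $[n,\infty)$, disjoint from $g^\delta_0,\dots,g^\delta_n$, and with $\|t_n\|_\delta>N(n)+3n$. Take $c\in\mathcal C$ with $c(n)=t_n$ for infinitely many multiples $n$ of $3$. At a stage assigned $(\delta,c)$, all these $n$ are active. The generator added at that stage meets $X$ in an infinite set, a contradiction. ∎

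## 6. Proof of Theorem C

Assume $\mathfrak b=\mathfrak s=\omega_1$. Take the partitions $R_\eta$ from Lemma 2.1 and write $\rho_\eta=\mu_{R_\eta}$.

The proofs of Lemmas 2.2 and 2.3(b), with two values in place of $\omega$, give a family of $\omega_1$ functions in $2^\omega$ such that any countably many infinite sets are split by a single member; compare [KW]. List this family as $(s_\alpha:\alpha<\omega_1)$, repeating each member uncountably often.

An *item* is an interval $J=[\eta,\alpha]$ of countable ordinals, with $\eta\le\alpha$. Put $u_J=s_\alpha\circ\rho_\eta$. This function is constant on each interval of $R_\eta$.

Fix an infinite $X\subseteq\omega$. For a finite set $F$ of items and $Q\subseteq2^F$, say that $(F,Q)$ is *realized at $\gamma$* if infinitely many $I\in R_\gamma$ satisfy
$$Q\subseteq\{(u_J(k))_{J\in F}:k\in X\cap I\}.$$
By Lemma 2.1(a), it is then realized at every $\gamma'\ge\gamma$.

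Call $J=[\eta,\alpha]$ *good for $X$* if the following holds. Whenever all items of $F$ lie strictly below $\eta$ and $(F,Q)$ is realized at $\eta$, the pair $(F\cup\{J\},Q\times2)$ is realized at $\alpha$.

**Lemma 6.1.** *For every $\eta$ there is $h_X(\eta)\ge\eta$ such that $[\eta,h_X(\eta)]$ is good for $X$.*

*Proof.* There are only countably many pairs $(F,Q)$ to consider. For each, take the infinite set of left endpoints of the intervals of $R_\eta$ that realize it. Choose $s$ in our family splitting all these sets.

Choose $\varphi$ such that, for each pair and almost all $p$, the interval $[p,\varphi(p)]$ contains two realizing intervals at whose left endpoints $s$ has different values. Finally, choose $\alpha\ge\eta$ such that $s_\alpha=s$ and $R_\alpha$ has infinitely many $\varphi$-long intervals. Then $[\eta,\alpha]$ is good. ∎

For each countably infinite set $D$ of pairwise disjoint items, fix a bijective enumeration $D=\{J_i:i\in\omega\}$. For $\beta<\omega_1$, let $\chi_{D,\beta}(k)$ be the exponent of $2$ in the positive integer
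$$1+\sum_{i<\rho_\beta(k)}u_{J_i}(k).$$
These functions do not depend on $X$.

**Lemma 6.2.** *If infinitely many items of $D$ are good for $X$, then some $\chi_{D,\beta}$ takes every value infinitely often on $X$.*

*Proof.* Let $F\subseteq D$ be finite. We claim that $(F,\prod_{J\in F}Q_J)$ is realized somewhere, where $Q_J=\{0,1\}$ for good $J$ and $Q_J$ is a suitable singleton otherwise.

Add the items of $F$ in increasing order, keeping the current product realized at the right endpoint of the last item added. When we reach $J=[\eta,\alpha]$, the current product is realized at $\eta$, because the items are disjoint. If $J$ is good, apply the definition. If not, $u_J$ has the same constant value on infinitely many of the realizing intervals of $R_\eta$. Let $Q_J$ consist of that value. The enlarged product is realized at $\eta$, hence at $\alpha$. This proves the claim.

Let $n_p$ be the number of good items among $J_0,\dots,J_{p-1}$, so $n_p\to\infty$. By the claim, there is $\varphi$ such that $\sum_{i<p}u_{J_i}$ takes $n_p+1$ consecutive values on $X\cap[p,\varphi(p)]$. Choose $\beta$ such that $R_\beta$ has infinitely many $\varphi$-long intervals. On such an interval $[p,p')$ we have $\rho_\beta=p$. Among any $2^{v+1}$ consecutive positive integers, one has exponent of $2$ exactly $v$. The lemma follows. ∎

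To prove $\mathfrak s(\mathfrak{pr})=\omega_1$, it now suffices to find $\omega_1$ sets $D$ such that, for every $X$, one of them contains infinitely many items good for $X$.

Let $g:\omega_1\to\omega_1$. The ordinals closed under $g$ form a club, which divides $\omega_1$ into countable blocks. Each item $[\eta,\alpha]$ with $\alpha\le g(\eta)$ lies in a single block. Enumerate these items within each block, and let $D^g_n$ consist of the $n$th item of every block that has one. The items in each $D^g_n$ are pairwise disjoint.

Suppose $g(\eta)\ge h_X(\eta)$ for uncountably many $\eta$. Then some $D^g_n$ contains uncountably many items good for $X$. So some countable initial segment of $D^g_n$ contains infinitely many.

Under condition 1, the functions $h_X$ do not form a dominating family. Hence a single $g$ works for every $X$. Use the $\omega_1$ countably infinite initial segments of the sets $D^g_n$.

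Under condition 2, for each $X$ a suitable $g$ exists in $N$, and the sets $D^g_n$ can be formed in $N$. Use all countably infinite sets of pairwise disjoint items that belong to $N$. By CH in $N$, there are only $\omega_1$ of them.

In both cases $\mathfrak s(\mathfrak{pr})=\omega_1$, and Theorem A gives $\mathfrak a=\omega_1$.

It remains to check condition 2 in the stated extensions, with $N$ the ground model. In a ccc extension, every function $\omega_1\to\omega_1$ is bounded by a ground-model function, so it cannot dominate all of them.

For the countable support iterations, standard facts [Ab, §2] show that $\omega_1$ is preserved and that each $h:\omega_1\to\omega_1$ is added by an initial segment with a dense subset of size at most $\omega_1$. List that subset as $(p_\xi:\xi<\omega_1)$, repeating each condition uncountably often. In the ground model, let $g(\xi)$ exceed a value that some extension of $p_\xi$ forces for $\dot h(\xi)$. By density, $g(\xi)>h(\xi)$ for uncountably many $\xi$. This proves Theorem C. ∎

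## References

[Ab] U. Abraham, *Proper forcing*, in Handbook of Set Theory, Springer, 2010.

[AZ] L. Aurichi and L. Zdomskyy, *Covering properties of ω-mad families*, arXiv:1911.00371.

[Bl] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in Handbook of Set Theory, Springer, 2010.

[BGHR] J. Brendle, O. Guzmán, M. Hrušák and D. Raghavan, *Combinatorial properties of MAD families*, arXiv:2206.14936.

[BR] J. Brendle and D. Raghavan, *Bounding, splitting, and almost disjointness*, Ann. Pure Appl. Logic 165 (2014).

[BSZ] J. Brendle, O. Spinas and Y. Zhang, *Uniformity of the meager ideal and maximal cofinitary groups*, J. Algebra 232 (2000).

[GS] M. Goldstern and S. Shelah, *Many simple cardinal invariants*, Arch. Math. Logic 32 (1993).

[HG] M. Hrušák and S. García Ferreira, *Ordering MAD families a la Katětov*, J. Symbolic Logic 68 (2003).

[KW] A. Kamburelis and B. Węglorz, *Splittings*, Arch. Math. Logic 35 (1996).

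[KZ] B. Kastermans and Y. Zhang, *Cardinal invariants related to permutation groups*, Ann. Pure Appl. Logic 143 (2006).

[Ku] M. Kurilić, *Cohen-stable families of subsets of integers*, J. Symbolic Logic 66 (2001).

[MHD] J. T. Moore, M. Hrušák and M. Džamonja, *Parametrized ◇ principles*, Trans. Amer. Math. Soc. 356 (2004).

[PG] J. de J. Pelayo-Gómez, *𝔡 = ω₁ implies 𝔞 = ω₁*, arXiv:2610.00639.

[Ra] D. Raghavan, *More on the density zero ideal*, arXiv:1712.03308.

[Sh1] S. Shelah, *On cardinal invariants of the continuum*, Contemp. Math. 31 (1984).

[Sh2] S. Shelah, *Two cardinal invariants of the continuum (𝔡 < 𝔞) and FS linearly ordered iterated forcing*, Acta Math. 192 (2004).

[Zd] L. Zdomskyy, *Selection principles in the Laver, Miller, and Sacks models*, arXiv:1911.04480.

[Zh] Y. Zhang, *Maximal cofinitary groups*, Arch. Math. Logic 39 (2000).
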